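# A short proof that the block gluing classes of homshifts are undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandgotia, Gangloff, Hellouin de Menibus and Oprocha proved that no algorithm separates the $O(\log n)$-block gluing two-dimensional homshifts from the $\Theta(n)$-block gluing ones. We give a short proof whose only outside input, beyond elementary group theory, is the Adian–Rabin theorem. It uses no covering theory and no van Kampen theorem. It also avoids the logarithmic/linear dichotomy on which the original proof rests: both gluing estimates are proved here directly.

## 1. Introduction

Graphs are finite, undirected and connected, and may have loops. A graph is *reflexive* if it has a loop at every vertex. The *homshift* $X_G$ is the set of graph homomorphisms from the grid $\mathbb Z^2$ to $G$. Its elements are *configurations*, and an *$n$-block* is an $n\times n$ pattern that occurs in a configuration.

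For $k\ge1$, let $\gamma_{G,k}(n)$ be the least integer $t\geq 0$ with the following property, or $\infty$ if there is none:

> For all $n$-blocks $P,Q$ and all $n\times n$ squares $A,A'\subset\mathbb Z^2$ at $\ell^\infty$-distance at least $t$, some configuration shows $P$ on $A$ and $Q$ on $A'+\tau$, for some $\tau\in\mathbb Z^2$ with $\|\tau\|_\infty<k$.

Write $\gamma_G=\gamma_{G,1}$, so that $\gamma_{G,k}\le\gamma_G$. The homshift is *$O(\log n)$-block gluing* if $\gamma_G(n)=O(\log n)$, and *$\Theta(n)$-block gluing* if $\gamma_G(n)=\Theta(n)$. We use the least gap so that the two classes are disjoint. Allowing $k>1$ gives the *phased* versions.

**Theorem** ([CGHO], main theorem and its phased corollary). *The classes of $O(\log n)$-block gluing and $\Theta(n)$-block gluing two-dimensional homshifts are computably inseparable: no algorithm, given $G$, accepts whenever $X_G$ is in the first class and rejects whenever it is in the second. The same holds for the phased classes.*

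Like [CGHO], we reduce from the following classical problem.

**Adian–Rabin theorem** ([A], [R]). *No algorithm decides whether a given finite presentation defines the trivial group.*

### Previous work

To my knowledge, the proof in [CGHO] is the only earlier one. Besides Adian–Rabin, it has three parts.

1. It imports the dichotomy of Gangloff, Hellouin de Menibus and Oprocha [GHO], which builds on [CM]: the phased gap is $O(\log n)$ if the square cover of $G$ is finite, and $\Theta(n)$ otherwise. The logarithmic bound takes two sections of [GHO] and relies on representing cycles as trees of simple cycles.
2. It develops covering theory for graphs with loops, to relate the square cover to the square group.
3. It realizes every finitely presented group as a square group, using spanning trees, a van Kampen theorem and Tietze transformations. This realization goes back to [GJKS].

### What is new

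The theorem is not new; the proof is. We work with reflexive graphs, where a walk can pause and parity plays no role.

The main new step is Lemma 1. A buffer of boundedly many pauses can, in bounded time, split any closed walk into two closed walks of at most half the length, each with its own buffer. This gives the logarithmic bound for all walks at once, with no decomposition into simple cycles. The linear lower bound comes from an explicit labelling of edges by group elements. So no cover is constructed and no fundamental group has to be computed exactly.

Several ideas are borrowed, although everything we need about them is proved below.

- Halving and working in parallel is also the source of the logarithm in [GHO].
- The homotopy relation is that of discrete homotopy theory [BKLW]. Sliding spare pauses to where they are needed also appears, for another purpose, in [W].
- The graph in Section 4 is that of Kapulkin and Mavinkurve [KM, §6].
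- The labelling is a group-valued height function in the manner of Conway and Lagarias [CL]. Compare the square group cocycle of [CGHO2].

## 2. Contracting a walk in logarithmic time

In Sections 2 and 3, $G$ is a reflexive graph with a base vertex $o$, and $D\ge1$ is an integer at least its diameter. Any two vertices are then joined by a walk of length exactly $D$.

A walk $x=(x_0,\dots,x_\ell)$ has length $|x|=\ell$ and *ends* $(x_0,x_\ell)$. We write $xy$ for concatenation. The letter $e$ denotes a *pause*, that is, a walk $(a,a)$ at whichever vertex $a$ the context requires.

A *move* replaces $x$ by a walk $y$ with the same length and ends such that $y_i$ is adjacent to $x_i$ for all $i$. Let $d(x,y)$ be the least number of moves leading from $x$ to $y$, or $\infty$ if there is no such sequence. Doing nothing is a move, and moves on consecutive subwalks can be made simultaneously. Hence
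$$d(xy,\,x'y')\le\max\{d(x,x'),\,d(y,y')\}. \tag{1}$$
The walks $ex=(x_0,x_0,x_1,\dots,x_\ell)$ and $xe=(x_0,x_1,\dots,x_\ell,x_\ell)$ differ by one move. So pauses slide past a walk at a cost independent of its length:
$$d(e^jx,\,xe^j)\le j. \tag{2}$$

Call $x$ and $y$ *homotopic*, written $x\simeq y$, if $d(xe^i,ye^j)<\infty$ for some $i,j\ge0$. By (1), we may increase $i$ and $j$ by the same amount, so this is an equivalence relation. By (1) and (2), it respects concatenation.

**Star rule.** *If two walks have the same ends and all their vertices are adjacent to one vertex $h$, then they are homotopic.*

Indeed, pad them with pauses to a common length. Replacing every interior vertex by $h$ is a move, and it takes both to the same walk.

In particular, deleting a pause or a backtrack $(a,a',a)$ preserves the homotopy class. So the classes of closed walks at $o$ form a group $\pi(G)$, with inverses given by reversal. Call $G$ *simply connected* if $\pi(G)$ is trivial. In that case any two walks $x,y$ with the same ends are homotopic: complete them to closed walks $pxq\simeq pyq$ at $o$, and cancel $p$ and $q$.

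**Lemma 1.** *If $G$ is simply connected, there are constants $K$ and $C$ such that every closed walk $w$ at $o$ of length $n\ge1$ satisfies*
$$d(we^K,\,e^{n+K})\le C(1+\log_2 n).$$

*Proof.* **Step 1: one buffer suffices for all walks.** There are finitely many walks of length at most $D+1$. So there is $K\ge1$ such that, for those walks,
$$d(xe^K,ye^K)<\infty\quad\text{whenever $x,y$ have the same length and ends.} \tag{3}$$
We show by induction that (3) holds for every length, with the same $K$. Let $|x|=|y|>D+1$. Write $x=zv$ with $|z|=D+1$, and let $p$ be a walk of length $D$ with the same ends as $z$. By (2), (3) and (2), each arrow in
$$zv\,e^K\ \to\ z\,e^K v\ \to\ p\,e^{K+1}v\ \to\ pv\,e^{K+1}$$
takes finitely many moves. Thus $xe^K$ can be changed into $x'e^{K+1}$ with $|x'|=|x|-1$. Do the same for $y$, and apply the induction hypothesis to $x',y'$.

**Step 2: split the walk and duplicate the buffer.** Put $L=2D+K$. Let $M$ be the largest distance in (3) among the finitely many pairs of length at most $L$, and put $C=M+2K$. We prove the lemma by induction on $n$. For $n\le L$, the distance is at most $M$.

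For $n>L$, write $w=uzv$ with $|z|=L$ and $|u|,|v|\le(n-L+1)/2$. Choose walks $p$ from the start of $z$ to $o$, and $q$ from $o$ to the end of $z$, both of length $D$. Then $pe^Kq$ has the same length and ends as $z$. Therefore
$$uzv\,e^K\ \xrightarrow{\ K\ }\ u\,z\,e^K v\ \xrightarrow{\ M\ }\ u\,(pe^Kq)\,e^K v\ \xrightarrow{\ K\ }\ (up\,e^K)(qv\,e^K),$$
where each arrow shows a bound on the number of moves.

Both $up$ and $qv$ are closed walks at $o$. Their lengths are positive and at most $(n-L+1)/2+D\le n/2$. By (1), we can contract $up\,e^K$ and $qv\,e^K$ simultaneously. By induction, the total number of moves is at most
$$C+C\bigl(1+\log_2(n/2)\bigr)=C(1+\log_2n).\qquad\blacksquare$$

## 3. Gluing blocks

**Lemma 2.** *Every reflexive graph $G$ has $\gamma_G(n)=O(n)$. If $G$ is also simply connected, then $\gamma_G(n)=O(\log n)$.*

*Proof.* A *row* is a walk indexed by $\mathbb Z$. A configuration is a stack of rows, each pointwise adjacent to the next. For a row $W$ and integers $i\le j$, let $W[i,j]$ be the row that agrees with $W$ on $[i,j]$ and is constant on $(-\infty,i]$ and on $[j,\infty)$. Changing $i$ or $j$ by one gives a pointwise adjacent row.

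Take an $n$-block $P$, in columns $0,\dots,n-1$. Extend each of its rows by repeating the end symbols, and repeat the bottom row downwards forever. This fills a lower half-plane.

Add $D$ steps at each end of the top row of $P$ to get a closed walk $w$ at $o$, indexed by $[-D,n-1+D]$. Let $W$ be the row equal to $w$ on this interval and to $o$ elsewhere. The top row of our half-plane is $W[0,n-1]$. By widening the interval, we reach $W$ in $2D$ further rows. From $W$ we reach the constant row $o$:

- in $n-1+2D$ rows in general, by using $W[-D,j]$ with $j$ decreasing to $-D$;
- in $O(\log n)$ rows if $G$ is simply connected, by using the walks from Lemma 1, extended by $o$ on both sides.

So there is $H=H(n)\geq1$, which is $O(n)$ or $O(\log n)$ respectively, with the following property. Every $n$-block, wherever placed, extends to a configuration equal to $o$ on all rows at least $H$ above its top row. By reflection, it also extends to one equal to $o$ on all rows at least $H$ below its bottom row.

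Now take two blocks at distance at least $2H$. After exchanging the coordinates if necessary, the bottom row of one is at least $2H$ above the top row of the other. Extend the lower block in the first way and the upper block in the second. The two configurations share a constant row between the blocks, and we join them along it. Hence $\gamma_G(n)\le2H$. $\blacksquare$

## 4. The graph of a presentation

Let $\Gamma=\langle S\mid R\rangle$ be a finite presentation, with empty relators discarded.

Let $B$ consist of one oriented pentagon for each $s\in S$, the pentagons sharing a vertex $o$ and nothing else. A word $w$ in the letters $s^{\pm1}$ spells a closed walk $\overline w$ at $o$: the letter $s$ goes forwards round its pentagon, and $s^{-1}$ goes backwards.

For each relator $r\in R$, write $\overline r=(b_0,\dots,b_m)$, so that $b_0=b_m=o$. Add a new *hub* $h$, a new *inner ring* of vertices $\alpha_i$, and a new *outer ring* of vertices $\beta_i$, where $i\in\mathbb Z/m\mathbb Z$. Join them by the edges
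$$h\alpha_i,\qquad \alpha_i\beta_i,\qquad \beta_ib_i,\qquad \alpha_i\alpha_{i+1},\qquad \beta_i\beta_{i+1}.$$
Each relator has its own hub and rings; we omit $r$ from the notation. Finally, put a loop at every vertex, including those of $B$. The resulting reflexive graph $G$ is connected and is computable from the presentation.

Let $G^\circ$ be $G$ with the hubs removed. Define $\sigma:G^\circ\to G^\circ$ by $\sigma(\alpha_i)=\beta_i$, $\sigma(\beta_i)=b_i$ and $\sigma|_B=\mathrm{id}$. The list of edges shows that $\sigma$ is a graph homomorphism that sends each vertex to an adjacent one. Its square $\rho=\sigma^2$ retracts $G^\circ$ onto $B$.

**Lemma 3.** *If $\Gamma$ is trivial, then $G$ is simply connected.*

*Proof.* If $x$ is a closed walk at $o$ in $G^\circ$, then $x\to\sigma x\to\rho x$ are two moves. So $x\simeq\rho x$.

Take any closed walk at $o$ in $G$ and delete its pauses. By the star rule, we may replace each passage $(\alpha_i,h,\alpha_j)$ through a hub by a walk in the inner ring. Now apply $\rho$, and delete pauses and backtracks. The resulting walk in $B$ goes all the way round each pentagon it enters. Hence the classes of the walks $\overline s$, for $s\in S$, generate $\pi(G)$.

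For $r\in R$, consider the closed walk
$$y=(o,\beta_0,\alpha_0,\alpha_1,\dots,\alpha_{m-1},\alpha_0,\beta_0,o).$$
Its class is trivial: the star rule removes the tour of the inner ring, and the rest cancels. Also $y\simeq\rho y=e^2\,\overline r\,e^2$. So the generators satisfy every relator, and $\pi(G)$ is a quotient of $\Gamma$. $\blacksquare$

**Lemma 4.** *If $\Gamma$ is infinite, then $\gamma_{G,k}(n)=\Omega(n)$ for every $k\ge1$.*

*Proof.* **The labels.** We give each directed edge a label $c(a,a')\in\Gamma$, with $c(a,a)=1$ and $c(a',a)=c(a,a')^{-1}$. The label of a walk is the product of the labels of its edges, in order.

- In $B$, the first edge of $\overline s$ has label $s$ and its other four edges have label $1$. Thus $c(\overline w)=w$ in $\Gamma$.
- In $G^\circ$, put $c(a,a')=c(\rho a,\rho a')$.
- At a hub, put $c(h,\alpha_i)=g_i$, where $g_i$ is the label of $(b_0,\dots,b_i)$. This is well defined modulo $m$, because $g_m=r=1=g_0$ in $\Gamma$.

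We claim that every closed walk $x$ of length $4$ has label $1$.

If $x$ avoids the hubs, then $c(x)=c(\rho x)$. Since $B$ has no simple cycle of length $3$ or $4$, deleting pauses and backtracks reduces $\rho x$ to a point. So $c(x)=1$.

If $x$ visits a hub $h$, it stays within distance $2$ of $h$, hence among $h$ and its two rings. Put $\phi(h)=1$ and $\phi(\alpha_i)=\phi(\beta_i)=g_i$. Every edge between these vertices satisfies $c(a,a')=\phi(a)^{-1}\phi(a')$, so $c(x)$ telescopes to $1$. This proves the claim.

Any two paths in $\mathbb Z^2$ with the same ends are related by flips across unit squares and by inserting or deleting backtracks. By the claim, they therefore carry the same label in any configuration.

**The blocks.** Let $|g|_S$ denote word length in $\Gamma$, and let $\lambda\ge1$ bound the word lengths of the edge labels. Given $n$, put $\ell=\lfloor(n-1)/5\rfloor$. Since $\Gamma$ is infinite and $S$ is finite, some word $w$ with $\ell$ letters has $|w|_S=\ell$.

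Let $P$ be the $n\times n$ pattern in which every row is $\overline w$, padded with pauses to length $n-1$. Let $Q$ be the constant pattern $o$. Both are $n$-blocks, because $G$ is reflexive.

Put $t=\gamma_{G,k}(n)$, which is finite by Lemma 2. Some configuration shows $Q$ directly above $P$ at distance $t$, up to a displacement of norm less than $k$. Each top corner of $P$ is joined to the corresponding bottom corner of $Q$ by a lattice path of length at most $t+2k$.

Compare two paths between the top corners of $P$. The top row of $P$ has label $w$. The other path goes up to $Q$, along the bottom row of $Q$ (which has label $1$), and back down. The two labels are equal, so
$$\lfloor(n-1)/5\rfloor=|w|_S\le2\lambda(t+2k).\qquad\blacksquare$$

## 5. Proof of the theorem

Given a finite presentation of a group $\Gamma_0$, take two disjoint copies of it. Together they present the free product $\Gamma=\Gamma_0*\Gamma_0$. Compute the graph $G$ of this presentation.

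- If $\Gamma_0$ is trivial, so is $\Gamma$. Lemmas 3 and 2 give $\gamma_{G,k}(n)\le\gamma_G(n)=O(\log n)$ for every $k$.
- If $\Gamma_0$ contains some $g\ne1$, the product of the two copies of $g$ has infinite order, so $\Gamma$ is infinite. Lemmas 4 and 2 give $\gamma_{G,k}(n)=\Theta(n)$ for every $k$.

An algorithm separating the two classes, phased or not, would therefore decide whether $\Gamma_0$ is trivial. This contradicts the Adian–Rabin theorem. $\blacksquare$

**Remark 1 (graphs without loops).** As noted in [CGHO], the theorem also holds for loopless graphs. To see this here, let $G'$ have vertices $(a,i)$ with $a\in G$ and $1\le i\le5$. Join $(a,i)$ to $(a',i')$ when $a,a'$ are adjacent and $i\ne i'$. Then $G'$ is connected and loopless. A configuration of $X_{G'}$ is a configuration of $X_G$ paired with a proper $5$-colouring of $\mathbb Z^2$. Every proper partial $5$-colouring of $\mathbb Z^2$ extends greedily, so
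$$\gamma_{G,k}\le\gamma_{G',k}\le\max(\gamma_G,2).$$
Hence $G'$ can replace $G$ in the reduction.

**Remark 2 (the group-theoretic input).** By [GHO] and [CGHO], the phased gluing class of $X_G$ is determined by whether the square group of $G$ is finite, and a presentation of that group is computable from $G$. So the theorem itself implies that finiteness of finitely presented groups is undecidable. An input like the Adian–Rabin theorem is therefore to be expected in any proof.
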